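\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Tam}{\mathrm{Tam}}
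\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\begin{document}
\title{Normalized traces and leading terms for signed Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Castella's formula, conjectured by Kundu--Ray, for the leading term of the characteristic power series of the signed Selmer groups of an elliptic curve $E/\Q$ at a good prime $p>2$ with $a_p=0$. The proof is a descent from the cyclotomic $\Z_p$-extension to $\Q$, in which the relevant $p$-adic height is identified by computing traces of roots of unity. It uses neither Perrin-Riou's leading term formula, nor her big exponential map, nor Coleman maps.
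\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ of Mordell--Weil rank $r$ and a prime $p>2$ at which it has good reduction. Write $\Q_\infty=\bigcup_n\Q_n$ for the cyclotomic $\Z_p$-extension of $\Q$ and $\Gamma$ for its Galois group. We choose a topological generator $\gamma$ of $\Gamma$ and set $X=\gamma-1$, so that $\Lambda=\Z_p[[\Gamma]]=\Z_p[[X]]$.

At ordinary primes, the Birch--Swinnerton-Dyer formula for the characteristic power series of the Selmer group over $\Q_\infty$ is due to Schneider \cite{Sch85} and Perrin-Riou \cite{PR92}. When $a_p=0$, the corresponding objects are the signed Selmer groups of Kobayashi \cite{Kob03}. Their leading terms were found by B.-D.~Kim \cite{Kim13} for $r=0$ and by Castella \cite{Cas25} for $r\geq1$, the latter in response to a conjecture of Kundu--Ray \cite[Conj.~3.15]{KR21}.

Castella starts from Perrin-Riou's leading term formula \cite{PR93} for an arithmetic $p$-adic $L$-function built with her big exponential map \cite{PR94}, and transfers it to the signed Selmer groups through Lei's description \cite{Lei11} of the signed Coleman maps. In this note we prove his theorem directly, without any of these three results.

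\subsection{Main result}

Suppose throughout that $a_p=0$. The Pontryagin duals $\X^\pm$ of the signed Selmer groups of $E$ over $\Q_\infty$ are finitely generated torsion $\Lambda$-modules \cite[Thm.~1.2]{Kob03}. Let $\xi_p^\pm\in\Z_p[[X]]$ generate their characteristic ideals.

The space $D_p(E)=\Q_p\otimes\rH^1_{\rm dR}(E/\Q)$ carries an alternating pairing $[\cdot,\cdot]$ and a Frobenius $\varphi$ with $\varphi^2=-1/p$. As $\varphi$ has no eigenvalue in $\Q_p$, a N\'eron differential $\omega$ and its image $\varphi\omega$ form a basis. The vectors $N_\pm$ of \cite[\S4.2]{Cas25}, which come from work of Sprung \cite{Spr15}, are
\begin{equation}\label{eq:N}
N_+=\Bigl(\frac1p-1\Bigr)\omega-2\varphi\omega,\qquad N_-=2\omega+(1-p)\varphi\omega.
\end{equation}
Let $h_\nu$ be the height of Bernardi--Perrin-Riou \cite{BPR93} attached to $\nu=N_\pm/[\omega,N_\pm]$ (see \S\ref{ss:sigma}), and let $\Reg_p^\pm$ be the discriminant on $E(\Q)$ of
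\[
\langle P,Q\rangle_\pm=h_\nu(P+Q)-h_\nu(P)-h_\nu(Q).
\]
The two pairings agree on the kernel of $E(\Q)\otimes\Z_p\to E(\Q_p)\hat\otimes\Z_p$, and $\Reg_p^{\rm str}$ denotes their discriminant there. Finally, $\kappa:\Gamma\simeq1+p\Z_p$ is the cyclotomic character, $\log_p$ is the logarithm with $\log_pp=0$, $\Tam(E/\Q)$ is the product of the Tamagawa numbers, and $\sim_p$ means equality up to a factor in $\Z_p^\times$. For pairs, $\sim_p$ is read in each coordinate, since each of $\xi_p^+$ and $\xi_p^-$ is only defined up to a unit.

\begin{thmintro}[Castella]\label{thm:A}
Assume that $r\geq1$, and set $\varrho=\min\{\ord_X\xi_p^+,\ord_X\xi_p^-\}$.
\begin{itemize}
\item[(i)] We have $\varrho\geq r$.
\item[(ii)] Assume also that $\#\Sha(E/\Q)[p^\infty]<\infty$ and $\Reg_p^{\rm str}\neq0$. Then $\varrho=r$, and
\[
X^{-r}(\xi_p^+,\xi_p^-)\big\vert_{X=0}\;\sim_p\;
\frac{(\Reg_p^+,\Reg_p^-)}{(\log_p\kappa(\gamma))^{r}}\cdot
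\frac{\#\Sha(E/\Q)[p^\infty]\cdot\Tam(E/\Q)}{(\#E(\Q)_{\rm tors})^2}.
\]
\end{itemize}
\end{thmintro}

\begin{rem}
We prove the formula for one sign at a time, for all $r\geq0$, and with no assumption on the regulators (Theorem~\ref{thm:sign}). The hypothesis on $\Reg_p^{\rm str}$ serves only to show that $\Reg_p^+$ and $\Reg_p^-$ are not both zero.
\end{rem}

\subsection{Outline of the proof}

A diagram chase expresses the coefficient of $X^r$ in $\xi_p^\pm$ through the discriminant of a ``descent pairing'' on $E(\Q)$, and the task is to identify this pairing. A height pairing with a point $Q$ is a sum of local splittings of the extension of $E$ by $\mathbb{G}_m$ defined by $Q$. We show that it is the descent pairing as soon as these splittings, averaged over the Galois group, are integral on the local points that define the Selmer group over $\Q_\infty$. For the height $h_\nu$, Taylor's formula reduces this to one condition: the formal primitive of $\nu$ should have bounded normalized trace on the signed points at $p$. On Kobayashi's generators that primitive is an explicit combination of roots of unity, and the vectors \eqref{eq:N} make the unbounded terms cancel (Proposition~\ref{prop:bounded}).

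From the signed theory we use only the torsion property stated above and Kobayashi's local generators. The other inputs are classical: N\'eron's local heights, class field theory, and the Galois cohomology of $E$ over $\Q$ and its completions.

The descent follows the method of Perrin-Riou and Schneider for ordinary primes, in the form found in \cite{Gre99,CSS03}. The description of heights by splittings is due to Bloch \cite{Blo80}, Schneider \cite{Sch82} and Mazur--Tate \cite{MT83}. The closest antecedent of our local argument is in \cite{Kob13}, where Kobayashi relates norm systems of local points to the heights attached to the eigenvectors of $\varphi$. What we add is the characterization of $N_\pm$ by bounded traces and the resulting direct comparison of the two pairings.

\section{$p$-adic heights}

\subsection{Formal primitives}

Fix a global minimal Weierstrass equation for $E$ with invariant differential $\omega$. Then $\omega,x\omega$ is a basis of $D_p(E)$ with $[\omega,x\omega]=1$. Let $\hE$ be the formal group at $p$, with parameter $t=-x/y$ and logarithm $z$. For $K\subset\Qbar_p$ we write $\hE(K)$ for the kernel of reduction in $E(K)$. The invariant derivation $D=d/\omega$ preserves $\Z_p[[t]]$. Put $\cB=\Z_p[[t]][1/p]$.

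For $\nu=(a+bx)\omega$, the form $\nu+b\,d(1/t)$ lies in $\cB\,dt$. Let $I_\nu\in t\Q_p[[t]]$ be its primitive. This series is linear in $\nu$ and converges on the open unit disc, and $I_\omega=z$. The operator $p\varphi$ is the crystalline Frobenius, which acts on formal primitives by $t\mapsto t^p$ (see \cite[\S5]{Kat81} and \cite[\S2]{BPR93}). Thus
\begin{equation}\label{eq:frob}
I_{\varphi\omega}(t)\equiv p^{-1}z(t^p)\pmod{\cB}.
\end{equation}

\subsection{The sigma function and local heights}\label{ss:sigma}

Let $\nu\in D_p(E)$ satisfy $[\omega,\nu]=1$, so that $\nu=(x+\alpha)\omega$ with $\alpha\in\Q_p$. Let $\sigma\in t+t^2\Q_p[[t]]$ be the solution of $D(D\sigma/\sigma)=-(x+\alpha)$ that is odd in $z$. It is the Weierstrass series $\sigma(z)$ times the exponential of a multiple of $z^2$. Put $g=\log(\sigma/t)$. Since $Dt/t\in1/t+\Z_p[[t]]$, the differential equation gives
\begin{equation}\label{eq:Dg}
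Dg\equiv-I_\nu\pmod{\cB},\qquad D^2g\in\cB.
\end{equation}
In particular $g$ converges on the open unit disc.

For $\ell\neq p$, let $n_\ell:E(\Qbar_\ell)\smallsetminus\{O\}\to\Q$ be N\'eron's local height, namely $\lambda-\frac1{12}\ord_\ell\Delta$ in the notation of \cite[Ch.~VI]{Sil94}. It is Galois invariant and has the following standard properties (see also \cite[Ch.~11, \S5]{Lan83}).
\begin{itemize}
\item[(N1)] $n_\ell(Z+W)+n_\ell(Z-W)-2n_\ell(Z)-2n_\ell(W)=\ord_\ell(x(Z)-x(W))$.
\item[(N2)] $n_\ell(Z)=\max\{0,-\frac12\ord_\ell x(Z)\}$ if $Z\in E(\Q_\ell)$ has nonsingular reduction.
\item[(N3)] For $Z\in E(\Q_\ell^{\rm ur})$, the class of $n_\ell(Z)$ in $\Q/\Z$ depends only on the component of the N\'eron model to which $Z$ reduces.
\end{itemize}

To treat all primes together, define a group $U_\ell$, a function $\theta_\ell$ on $U_\ell\smallsetminus\{O\}$, and a homomorphism $\chi_\ell$ on $\Qbar_\ell^\times$ by
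\[
(U_\ell,\theta_\ell,\chi_\ell)=
\begin{cases}
\bigl(E(\Qbar_\ell),\;-\log_p\ell\cdot n_\ell,\;-\log_p\ell\cdot\ord_\ell\bigr)&\text{if $\ell\neq p$},\\
\bigl(\hE(\Qbar_p),\;\log_pt+g,\;\log_p\bigr)&\text{if $\ell=p$}.
\end{cases}
\]
Then $\sum_\ell\chi_\ell=0$ on $\Q^\times$. Let $E^\circ$ be the group of points of $E(\Q)\cap\hE(\Q_p)$ with nonsingular reduction at every prime. It is torsion-free and of finite index in $E(\Q)$. The height $h_\nu$ is the quadratic form on $E(\Q)$ given on $E^\circ\smallsetminus\{O\}$ by
\begin{equation}\label{eq:h}
h_\nu(P)=2\log_p\frac{\sigma(P)}{e(P)}=2\sum_\ell\theta_\ell(P),
\end{equation}
where $e(P)^2$ is the denominator of $x(P)$ and $\log_p\sigma$ stands for $\theta_p$. Note that $h_\nu=h_{x\omega}-\alpha z^2$, in accordance with the convention $h_\omega=-z^2$ of \cite{BPR93,Cas25}.

For every $\ell$, and all $Z,W\in U_\ell$ with $Z,W,Z\pm W\neq O$, we have
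\begin{equation}\label{eq:par}
\theta_\ell(Z+W)+\theta_\ell(Z-W)-2\theta_\ell(Z)-2\theta_\ell(W)=\chi_\ell(x(Z)-x(W)).
\end{equation}
For $\ell\neq p$ this is (N1). For $\ell=p$, Weierstrass's addition formula is the formal identity
\[
\frac{(x(W)-x(Z))\,t(Z)^2t(W)^2}{t(Z+W)\,t(Z-W)}=\exp\bigl(g(Z+W)+g(Z-W)-2g(Z)-2g(W)\bigr).
\]
The numerator on the left lies in $\Z_p[[t(Z),t(W)]]$, which equals $\Z_p[[t(Z+W),t(Z-W)]]$ because $p$ is odd. The quotient is therefore an integral power series with constant term $1$. Its logarithm can be evaluated on the whole open polydisc, and this gives \eqref{eq:par}.

\subsection{Heights as splittings}\label{ss:split}

Fix $Q\in E^\circ\smallsetminus\{O\}$, and let
\begin{equation}\label{eq:G}
0\to\mathbb{G}_m\to G\to E\to0
\end{equation}
be the commutative extension over $\Q$ attached to the divisor $(-Q)-(O)$, that is, its theta group \cite[\S23]{Mum70}. A point of $G$ over a field $K$ is a pair $(R,f)$ with $R\in E(K)$, $f\in K(E)^\times$ and
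\[
{\rm div}(f)=(-Q-R)-(-R)-(-Q)+(O).
\]
The sum of $(R,f)$ and $(R',f')$ is $(R+R',\,Z\mapsto f(Z)f'(Z+R))$, and $G(K)\to E(K)$ is surjective. Put $\Theta_\ell(Z)=\theta_\ell(Z+Q)-\theta_\ell(Z)$.

\begin{lemma}\label{lem:split}
For $(R,f)\in G(\Qbar_\ell)$ with $R\in U_\ell$, the quantity
\begin{equation}\label{eq:lambda}
\lambda_\ell(R,f)=\chi_\ell(f(Z))-\Theta_\ell(Z+R)+\Theta_\ell(Z)
\end{equation}
is the same for all $Z\in U_\ell$ with $Z,\,Z+Q,\,Z+R,\,Z+Q+R,\,2Z+Q+R\neq O$. The map $\lambda_\ell$ is a Galois equivariant homomorphism extending $\chi_\ell$. If $\tilde P\in G(\Q)$ lies above $P\in E^\circ$, then $\lambda_\ell(\tilde P)=0$ for almost all $\ell$, and
\[
\sum_\ell\lambda_\ell(\tilde P)=-\tfrac12\bigl(h_\nu(P+Q)-h_\nu(P)-h_\nu(Q)\bigr).
\]
\end{lemma}

\begin{proof}
As $U_\ell$ is $2$-divisible, we can write $Q=W_1+W_2$ and $R=W_1-W_2$ with $W_i\in U_\ell$. Put $f_i(Z)=x(Z+W_1)-x(W_i)$, or $f_i=1$ if $W_i=O$. Comparing divisors shows that $f$ is a constant multiple of $f_1/f_2$. By \eqref{eq:par}, up to additive constants,
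\begin{align*}
\chi_\ell(f_1(Z))&=\theta_\ell(Z+Q+R)+\theta_\ell(Z)-2\theta_\ell(Z+W_1),\\
\chi_\ell(f_2(Z))&=\theta_\ell(Z+Q)+\theta_\ell(Z+R)-2\theta_\ell(Z+W_1).
\end{align*}
Subtracting gives the first claim, and the second then follows from \eqref{eq:lambda} and the group law. For the third, take for $Z$ a large multiple of $Q$, the same for all $\ell$. By \eqref{eq:h} and the product formula, the sum is $-\frac12\bigl(h_\nu(Z+P+Q)-h_\nu(Z+P)-h_\nu(Z+Q)+h_\nu(Z)\bigr)$. This is the stated value because $h_\nu$ is a quadratic form.
\end{proof}

\section{Normalized traces of signed points}

From now on we fix a sign $\pm$ and take $\nu=N_\pm/[\omega,N_\pm]$. For $n\leq\infty$ put $\Q_{\ell,n}=\Q_\ell\otimes\Q_n$. This is a totally ramified extension of $\Q_p$ if $\ell=p$, and a finite product of unramified extensions of $\Q_\ell$ otherwise.

\subsection{A result of Kobayashi}\label{ss:kob}

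By definition, $E^\pm(\Q_{p,n})$ consists of the points of $E(\Q_{p,n})$ whose trace to $\Q_{p,m+1}$ is defined over $\Q_{p,m}$ for all $0\leq m<n$ with $(-1)^m=\pm1$. Set
\[
L_p=\hE(\Q_{p,\infty})\cap\bigcup_nE^\pm(\Q_{p,n}).
\]
Since $\#E(\mathbb{F}_p)=p+1$, the index of $L_p$ in the union is prime to $p$, and $E(\Q_p)[p]=0$. As $\Gamma$ is pro-$p$, it follows that $E(\Q_{p,\infty})[p]=0$. Hence a point satisfies the conditions defining $L_p$ whenever $p$ times it does; in other words, $E(\Q_{p,\infty})/L_p$ has no $p$-torsion. Note also that $L_p^\Gamma=\hE(\Q_p)$.

Choose primitive $p^n$-th roots of unity $\zeta_n$ with $\zeta_{n+1}^p=\zeta_n$.

\begin{thm}[Kobayashi]\label{thm:kob}
The formal group $\hE$ has a parameter $Y$ over $\Z_p$ in which
\[
z=\sum_{j\geq0}(-p)^{-j}\bigl((1+Y)^{p^{2j}}-1\bigr).
\]
Let $c_{-1}\in\hE(\Q_p)$ be the point with $z(c_{-1})=p/(p+1)$. For $n\geq0$, let $c_n$ be the sum of $c_{-1}$ and the point with $Y=\zeta_{n+1}-1$, and let $d_n$ be the trace of $c_n$ from $\Q_p(\zeta_{n+1})$ to $\Q_{p,n}$. If $(-1)^n=\pm1$, then $d_n$ generates the $\Lambda$-module $\hE(\Q_{p,n})\cap E^\pm(\Q_{p,n})$.
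\end{thm}

\begin{proof}
The parameter comes from Honda theory, and the last assertion is \cite[Prop.~8.12]{Kob03}. See also \cite[Thm.~3.2]{PoR04}.
\end{proof}

\subsection{Trace computations}

Let $\tau:\Qbar_p\to\Q_p$ be the \emph{normalized trace}, equal to $[K:\Q_p]^{-1}\Tr_{K/\Q_p}$ on each finite extension $K$. We have $\tau(\zeta_1)=-1/(p-1)$ and $\tau(\zeta_n)=0$ for $n\geq2$. Therefore
\begin{equation}\label{eq:tauO}
\tau(\cO)\subset\Z_p,\qquad\text{where }\cO=\Z_p[\mu_{p^\infty}].
\end{equation}
Put $\tau_n=\tau(z(c_n))$. The series for $z$ gives $z(c_0)=\zeta_1-1/(p+1)$ and $z(c_n)=\zeta_{n+1}-z(c_{n-2})/p$ for $n\geq1$. Thus $\tau_n=-\tau_{n-2}/p$ for $n\geq1$, and
\begin{equation}\label{eq:taun}
(\tau_{2m-1},\tau_{2m})=\frac{p\,(-p)^{-m}}{p^2-1}\cdot(p-1,\,-2)\qquad(m\geq0).
\end{equation}
We draw two conclusions from this formula. The first is a form of Kobayashi's control theorem at $p$.

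\begin{lemma}\label{lem:control}
On $L_p\otimes\QZ$, the operator $X$ is surjective with kernel $E(\Q_p)\otimes\QZ$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kob}, $(L_p)_\Gamma$ is the increasing union of the cyclic modules $\Z_pd_n$ with $(-1)^n=\pm1$. The numbers $\tau(z(d_n))=(p-1)\tau_n$ are nonzero and unbounded, so $\tau\circ z:(L_p)_\Gamma\to\Q_p$ is an isomorphism. In particular $(L_p)_\Gamma=(L_p[1/p])_\Gamma$. Now apply the snake lemma to $X$ acting on $0\to L_p\to L_p[1/p]\to L_p\otimes\QZ\to0$.
\end{proof}

The second is what singles out the vectors $N_\pm$.

\begin{prop}\label{prop:bounded}
The function $R\mapsto\tau(I_\nu(R))$ is bounded on $L_p$.
\end{prop}

\begin{proof}
Write $N_\pm=a\omega+b\varphi\omega$, and note that $b\in\Z_p$. For $R\in\hE(\Q_p(\mu_{p^\infty}))$, let $\Phi R$ be the point with parameter $t(R)^p$. By \eqref{eq:frob} and \eqref{eq:tauO}, it is enough to show that
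\[
\rho(R)=\tau\Bigl(a\,z(R)+\frac bp\,z(\Phi R)\Bigr)\bmod\Z_p
\]
vanishes on $L_p$.

Points that are congruent modulo $p\cO$ have logarithms congruent modulo $p\cO$. Modulo $p\cO$, the map $\Phi$ is the Frobenius endomorphism of $\hE$. By \eqref{eq:tauO}, $\rho$ is therefore a homomorphism. It is Galois invariant, and continuous on each $\hE(\Q_p(\zeta_n))$. So by Theorem~\ref{thm:kob} we need only check that $\rho(c_n)=0$ for $n\geq0$ with $(-1)^n=\pm1$.

Modulo $p\cO$ we have $Y(\Phi c_n)\equiv(\zeta_{n+1}-1)^p\equiv Y(c_{n-1})$, so $\rho(c_n)$ is the class of $a\tau_n+b\tau_{n-1}/p$. By \eqref{eq:taun}, the pair $(\tau_n,\tau_{n-1}/p)$ is proportional to $(2,\frac1p-1)$ for $n$ even, and to $(p-1,2)$ for $n$ odd. By \eqref{eq:N}, $(a,b)$ is $(\frac1p-1,-2)$ in the first case and $(2,1-p)$ in the second. In both cases $a\tau_n+b\tau_{n-1}/p=0$.
\end{proof}

\begin{cor}\label{cor:taylor}
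If $Q\in\hE(\Q_p)$ is close enough to $O$, then
\begin{equation}\label{eq:small}
\tau\bigl(g(R+Q)-g(R)\bigr)\in p\Z_p\qquad\text{for all }R\in L_p.
\end{equation}
\end{cor}

\begin{proof}
For fixed $R$, the value $g(R+Q)$ is given by a power series in $z(Q)$ converging on the closed disc of radius $1/p$. Since $D$ is translation invariant, Taylor's formula reads
\[
g(R+Q)-g(R)=\sum_{j\geq1}\frac{z(Q)^j}{j!}\,(D^jg)(R).
\]
The numbers $\tau((D^jg)(R))$ are bounded independently of $j\geq1$ and $R\in L_p$. For $j=1$ this follows from \eqref{eq:Dg}, \eqref{eq:tauO} and Proposition~\ref{prop:bounded}. For $j\geq2$ it follows from \eqref{eq:tauO}, since $D^2g\in\cB$ and $D$ preserves $\Z_p[[t]]$. As $z(Q)^j/j!\in z(Q)\Z_p$, the claim follows.
\end{proof}

\section{Descent}

Put $A=E[p^\infty]$ and $M=E(\Q)\otimes\Z_p$. By \S\ref{ss:kob}, $A$ has no nonzero points over $\Q_{p,\infty}$ or $\Q_\infty$, and $M$ is free of rank $r$. We write $(\cdot)^\vee$ for the Pontryagin dual.

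For a discrete $p$-primary Galois module $C$, let $\Ind C$ be the induced module of locally constant functions $\Gamma\to C$. The sequence $0\to C\to\Ind C\xrightarrow{X}\Ind C\to0$ is exact. For $F=\Q$ or $\Q_\ell$ and $F_\infty=F\otimes\Q_\infty$, Shapiro's lemma gives the exact sequence
\begin{equation}\label{eq:les}
\rH^1(F,C)\xrightarrow{\rm res}\rH^1(F_\infty,C)\xrightarrow{X}\rH^1(F_\infty,C)\xrightarrow{\partial}\rH^2(F,C).
\end{equation}
In particular $\rH^1(F,A)=\rH^1(F_\infty,A)^\Gamma$ for $F=\Q$ and $F=\Q_p$.

\subsection{The descent pairing}\label{ss:descent}

Set $L_\ell=E(\Q_{\ell,\infty})$ for $\ell\neq p$, and
\[
J=\bigoplus_\ell\frac{\rH^1(\Q_\ell,A)}{E(\Q_\ell)\otimes\QZ},\qquad
\cJ=\bigoplus_\ell\frac{\rH^1(\Q_{\ell,\infty},A)}{L_\ell\otimes\QZ}.
\]
The denominators vanish for $\ell\neq p$. The signed Selmer group is
\[
\cS=\ker\bigl(\loc:\rH^1(\Q_\infty,A)\to\cJ\bigr),\qquad\X^\pm=\cS^\vee.
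\]
For the rest of this section, assume that $\Sha(E/\Q)[p^\infty]$ is finite. We use three classical facts.
\begin{itemize}
\item[(D1)] The sequence $0\to\Sel_{p^\infty}(E/\Q)\to\rH^1(\Q,A)\to J\xrightarrow{\beta}M^\vee$ is exact, where $\beta(y)(Q)=\sum_\ell(y_\ell,Q)_\ell$ is the sum of the local Tate pairings \cite[Ch.~I, \S6]{Mil06}.
\item[(D2)] The group $\rH^2(\Q,A)=\rH^2(\Q,E)[p^\infty]$ is zero, as $p$ is odd \cite[Ch.~I, Cor.~6.24]{Mil06}. This is cohomology of the full absolute Galois group.
\item[(D3)] For $\ell\neq p$, the order of the kernel of $\rH^1(\Q_\ell,A)\to\rH^1(\Q_{\ell,\infty},A)$ is the $p$-part of the Tamagawa number at $\ell$ \cite[\S\S3--4]{Gre99}.
\end{itemize}

The restriction map $J\to\cJ^\Gamma$ is bijective at $p$ by Lemma~\ref{lem:control}, and surjective at $\ell\neq p$ by \eqref{eq:les}. By (D3), its kernel $K$ satisfies $\#K\sim_p\Tam(E/\Q)$. Let $M'\subset M$ be the annihilator of $\beta(K)$, so that $[M:M']=\#\beta(K)$. The group $\cS^\Gamma$ consists of the classes in $\rH^1(\Q,A)$ that localize into $K$. So (D1) identifies $\cS^\Gamma/\Sel_{p^\infty}(E/\Q)$ with $K\cap\ker\beta$, and
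\begin{equation}\label{eq:index}
[\cS^\Gamma:M\otimes\QZ]\;\sim_p\;\frac{\#\Sha(E/\Q)[p^\infty]\cdot\Tam(E/\Q)}{[M:M']}.
\end{equation}

Now let $s\in\cS$. By (D2) and \eqref{eq:les}, $s=Xs'$ for some $s'\in\rH^1(\Q_\infty,A)$. Then $\loc s'$ lies in $\cJ^\Gamma$, so it is the restriction of some $y\in J$. Define
\[
\psi(s)=\beta(y)\in M^\vee/\beta(K)=(M')^\vee.
\]
This is well defined, because $s'$ is unique up to $\rH^1(\Q,A)$, and $y$ is then unique up to $K$.

\begin{lemma}\label{lem:psi}
The dual of $\psi$ is an isomorphism $M'\simeq(\X^\pm)^\Gamma$.
\end{lemma}

\begin{proof}
By (D1), $\psi(s)=0$ if and only if $y\in K+\loc\rH^1(\Q,A)$. This is equivalent to $s'\in\cS+\rH^1(\Q,A)$, and hence to $s\in X\cS$. So $\psi$ embeds $\cS_\Gamma$ in $(M')^\vee$, and dually $M'\simeq\Z_p^r$ surjects onto $(\X^\pm)^\Gamma$. Since $\X^\pm$ is torsion, $(\X^\pm)^\Gamma$ has the same rank as $(\X^\pm)_\Gamma$, which is $r$ by \eqref{eq:index}. The surjection is therefore bijective.
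\end{proof}

The \emph{descent pairing} is the $\Z_p$-bilinear map $B:M\times M'\to\Z_p$ defined by
\[
\psi(P\otimes a)(Q)=B(P,Q)\,a\qquad\text{for all }a\in\QZ.
\]

\subsection{Comparison with the height}

Fix a nonzero $Q\in E^\circ\cap M'$ satisfying \eqref{eq:small}, and let $G$ and $\lambda_\ell$ be as in \S\ref{ss:split}. With $\tilde A=G[p^\infty]$, the extension \eqref{eq:G} gives an exact sequence
\[
0\to\mu_{p^\infty}\to\tilde A\to A\to0.
\]
Let $\delta$ denote its connecting map. Tate's pairing is defined by $(y,Q)_\ell=\inv_\ell\delta(y)$ \cite[Ch.~I, \S3]{Mil06}, up to an overall choice of sign which we fix by this formula.

Let $\tilde L_\ell\subset G(\Q_{\ell,\infty})$ be the preimage of $L_\ell$. Since $G(\Q_{\ell,\infty})/\tilde L_\ell$ has no $p$-torsion, the Kummer map embeds $\tilde L_\ell\otimes\QZ$ in $\rH^1(\Q_{\ell,\infty},\tilde A)$. For $w\in\tilde L_\ell$ defined over $\Q_{\ell,n}$, put
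\[
\bar\lambda_\ell(w)=\frac{\lambda_\ell(\Tr_{\Q_{\ell,n}/\Q_\ell}w)}{p^n\log_p\kappa(\gamma)},
\]
where the trace is taken in $G$. This does not depend on $n$, and it defines a $\Gamma$-invariant homomorphism $\tilde L_\ell\to\Q_p$. By the product formula, $\sum_\ell\bar\lambda_\ell=0$ on $\Q_\infty^\times$.

\begin{lemma}\label{lem:local}
There is an $\varepsilon\in\{1,-1\}$ such that the following hold for every $\ell$.
\begin{itemize}
\item[(i)] The map $\bar\lambda_\ell$ takes values in $\Z_p$, and so induces $\bar\lambda_\ell:\tilde L_\ell\otimes\QZ\to\QZ$.
\item[(ii)] Suppose that $y\in\rH^1(\Q_\ell,A)$ and $\tilde y\in\rH^1(\Q_{\ell,\infty},\tilde A)$ have the same image in $\rH^1(\Q_{\ell,\infty},A)$. Then $X\tilde y\in\tilde L_\ell\otimes\QZ$ and $(y,Q)_\ell=-\varepsilon\,\bar\lambda_\ell(X\tilde y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for a suitable $\varepsilon$,
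\begin{equation}\label{eq:cft}
\bar\lambda_\ell(u)\in\Z_p\quad\text{and}\quad\inv_\ell\partial(u\otimes a)=\varepsilon\,\bar\lambda_\ell(u)\,a\qquad(u\in\Q_{\ell,\infty}^\times,\ a\in\QZ),
\end{equation}
where $\partial$ is the map in \eqref{eq:les} for $C=\mu_{p^\infty}$. Since ${\rm End}(\QZ)=\Z_p$, we can write $\inv_\ell\partial(u\otimes a)=j(u)a$ for a homomorphism $j:\Q_{\ell,\infty}^\times\to\Z_p$. It is $\Gamma$-invariant because $\partial X=0$. The composite $\partial\circ{\rm res}$ is the connecting map of $0\to C\to(\Ind C)[X^2]\to C\to0$, so up to sign it is the cup product with the character $\log_p\kappa/\log_p\kappa(\gamma)$. Under the local reciprocity map, $\log_p\kappa$ corresponds to $-\chi_\ell$. Local class field theory thus gives $j=\varepsilon\bar\lambda_\ell$ on $\Q_\ell^\times$, with a sign $\varepsilon$ that depends only on conventions. Taking norms shows that a $\Gamma$-invariant homomorphism $\Q_{\ell,\infty}^\times\to\Q_p$ is determined by its restriction to $\Q_\ell^\times$. This proves \eqref{eq:cft}.

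(i) Let $w=(R,f)\in\tilde L_\ell$, and evaluate \eqref{eq:lambda} at a large multiple $Z$ of $Q$. Suppose first that $\ell\neq p$. As $Q$ reduces to the identity component, (N3) shows that $\Theta_\ell(Z+R)$ and $\Theta_\ell(Z)$ lie in $\Z\log_p\ell=\chi_\ell(\ell^\Z)$, in each factor of $\Q_{\ell,\infty}$. So there is a $u\in\Q_{\ell,\infty}^\times$ with $\lambda_\ell(w)=\lambda_\ell(u)$ in each factor, and $\bar\lambda_\ell(w)=\bar\lambda_\ell(u)\in\Z_p$. If $\ell=p$, then for some $u\in\Q_{p,\infty}^\times$ we have
\[
\lambda_p(w)=\lambda_p(u)-\bigl(g(Z+R+Q)-g(Z+R)\bigr)+\bigl(g(Z+Q)-g(Z)\bigr).
\]
Here $Z$ and $Z+R$ lie in $L_p$. Since $\bar\lambda_p=\tau\circ\lambda_p/\log_p\kappa(\gamma)$ and $\log_p\kappa(\gamma)\sim_pp$, the claim follows from \eqref{eq:small} and \eqref{eq:cft}.

(ii) Represent $y$ and $\tilde y$ by cocycles with values in $A$ and $\Ind\tilde A$. After changing $\tilde y$ by a coboundary, we may assume that they give the same cocycle with values in $\Ind A$. Lift $y$ to a cochain $b$ with values in $\tilde A$. Then $c=\tilde y-b$ takes values in $\Ind\mu_{p^\infty}$, and
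\[
Xc=X\tilde y,\qquad dc=-db.
\]
So $X\tilde y$ is the image of the class $v=[Xc]$ in $\rH^1(\Q_{\ell,\infty},\mu_{p^\infty})=\Q_{\ell,\infty}^\times\otimes\QZ$, and $\partial v=[dc]=-\delta(y)$. Now apply \eqref{eq:cft}.
\end{proof}

\begin{prop}\label{prop:compare}
For all $P\in M$ and $Q\in M'$, we have $B(P,Q)=\dfrac{\varepsilon\,\langle P,Q\rangle_\pm}{2\log_p\kappa(\gamma)}$.
\end{prop}

\begin{proof}
By bilinearity and Corollary~\ref{cor:taylor}, we may assume that $P\in E^\circ$ and that $Q$ is as above. Let $\tilde P\in G(\Q)$ lift $P$. Take $a\in\QZ$, and let $s'$ and $y$ be as in the definition of $\psi(P\otimes a)$.

Every prime has local degree $p^\infty$ in $\Q_\infty$, so $\rH^2(\Q_\infty,\mu_{p^\infty})={\rm Br}(\Q_\infty)[p^\infty]=0$. Hence $s'$ lifts to a class $\tilde s\in\rH^1(\Q_\infty,\tilde A)$. As $Xs'=P\otimes a$, we have
\[
X\tilde s=\tilde P\otimes a+v\qquad\text{for some }v\in\Q_\infty^\times\otimes\QZ.
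\]
For each $\ell$, the class $\loc_\ell s'-{\rm res}\,y_\ell$ lies in $L_\ell\otimes\QZ$. Lift it to $w_\ell\in\tilde L_\ell\otimes\QZ$. Lemma~\ref{lem:local} applies to $y_\ell$ and $\loc_\ell\tilde s-w_\ell$, and gives
\[
(y_\ell,Q)_\ell=-\varepsilon\,\bar\lambda_\ell(\tilde P\otimes a+v-Xw_\ell)=-\varepsilon\bigl(\bar\lambda_\ell(\tilde P)\,a+\bar\lambda_\ell(v)\bigr),
\]
since $\bar\lambda_\ell$ is $\Gamma$-invariant. Sum over $\ell$. The left side gives $B(P,Q)a$. On the right, the terms $\bar\lambda_\ell(v)$ add up to zero, and $\sum_\ell\bar\lambda_\ell(\tilde P)=-\langle P,Q\rangle_\pm/(2\log_p\kappa(\gamma))$ by Lemma~\ref{lem:split}.
\end{proof}

\section{Proof of the main result}

\subsection{The formula for one sign}

\begin{thm}\label{thm:sign}
For any $r\geq0$ and either sign, $X^r$ divides $\xi_p^\pm$. If $\Sha(E/\Q)[p^\infty]$ is finite, then
\[
X^{-r}\xi_p^\pm\big\vert_{X=0}\;\sim_p\;\frac{\Reg_p^\pm}{(\log_p\kappa(\gamma))^r}\cdot\#\Sha(E/\Q)[p^\infty]\cdot\Tam(E/\Q).
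\]
In particular, one side vanishes if and only if the other does.
\end{thm}

\begin{proof}
Write $\X=\X^\pm$. The inclusion $M\otimes\QZ\subset\cS^\Gamma$ is dual to a surjection
\[
\pi:\X_\Gamma\to\Hom(M,\Z_p)\simeq(\Lambda/X)^r,
\]
so $X^r$ divides $\xi_p^\pm$.

Suppose that $\Sha(E/\Q)[p^\infty]$ is finite. Then $\ker\pi$ is finite, of the order given by \eqref{eq:index}, and so $f=X^{-r}\xi_p^\pm$ is a characteristic power series of the submodule $X\X$. The natural map $\phi:\X^\Gamma\to\X_\Gamma$ has kernel $(X\X)^\Gamma$, and multiplication by $X$ identifies its cokernel with $(X\X)_\Gamma$. Thus $f(0)=0$ if $\coker\phi$ is infinite. Otherwise, the usual Euler characteristic formula \cite[Lem.~4.2]{Gre99} gives
\[
f(0)\sim_p\frac{\#(X\X)_\Gamma}{\#(X\X)^\Gamma}=\frac{\#\coker\phi}{\#\ker\phi}.
\]

By Lemma~\ref{lem:psi}, $\pi\circ\phi$ is the map $M'\to\Hom(M,\Z_p)$ sending $Q$ to $B(\cdot,Q)$. By Proposition~\ref{prop:compare}, its determinant $d$ satisfies
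\[
d\sim_p[M:M']\cdot\frac{\Reg_p^\pm}{(\log_p\kappa(\gamma))^r}.
\]
If $d=0$, then $\coker\phi$ is infinite and both sides of the formula vanish. If $d\neq0$, then $\phi$ is injective and $\#\coker\phi\sim_pd\cdot\#\ker\pi$. The index $[M:M']$ cancels against the one in \eqref{eq:index}, which leaves the stated formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The order of $E(\Q)_{\rm tors}$ is prime to $p$, so Theorem~\ref{thm:sign} gives part (i) and the displayed formula in part (ii). To obtain $\varrho=r$, it remains to show that $\Reg_p^+$ and $\Reg_p^-$ are not both zero. This is a standard piece of linear algebra (compare \cite[\S4]{SW13}).

Write $N_\pm/[\omega,N_\pm]=(x+\alpha_\pm)\omega$. The vectors \eqref{eq:N} have determinant $(p+1)^2/p$ in the basis $\omega,\varphi\omega$, so $\alpha_+\neq\alpha_-$. By \S\ref{ss:sigma},
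\[
\langle P,Q\rangle_+-\langle P,Q\rangle_-=-2(\alpha_+-\alpha_-)\,z(P)z(Q).
\]
Since $r\geq1$, the linear extension $z:M\to\Q_p$ of the logarithm is nonzero, and its kernel is that of $M\to E(\Q_p)\hat\otimes\Z_p$. Choose a basis $P_1,\dots,P_r$ of $M$ such that $P_2,\dots,P_r$ span this kernel. The Gram matrices of the two pairings differ only in the $(1,1)$ entry. Their determinants therefore differ by a unit multiple of
\[
(\alpha_+-\alpha_-)\,z(P_1)^2\,\Reg_p^{\rm str},
\]
which is nonzero by hypothesis.
\end{proof}

\end{document}
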